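\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bH}{{\mathbb H}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}

\title{Common isotropic subspaces of two hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Amer--Brumer Theorem on pairs of quadratic forms is extended to
hermitian and generalized quadratic forms over an arbitrary division
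ring, in any characteristic. The two forms may even belong to different
involutions, and the generic member of their pencil then lives over a
skew field of rational functions. Odd degree descent theorems for pairs
of forms follow, as well as sharp bounds for the existence of common
isotropic subspaces over $p$-adic quaternion algebras.
\end{abstract}

\maketitle

\section{Introduction}

\noindent By the Amer--Brumer Theorem (see \cite{amer,brumer}, and
\cite{leepAB} for characteristic $2$), two quadratic forms $q_0,q_1$
over a field $F$ vanish on a common subspace of dimension $r$ if and
only if the single form $q_0+tq_1$ vanishes on a subspace of dimension
$r$ over $F(t)$. In this way results on one form become results on two.
For instance, Springer's Theorem \cite{springer} then shows that two
quadratic forms acquire no common zero over an extension of odd degree,
unless they already had one. Both statements are false for three forms
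(see \cite{cassels,coray}).

A hermitian form over a finite dimensional division algebra with
involution can be written as a system of quadratic forms (see
\cite{nok18}). If the algebra is a quadratic field extension or a
quaternion algebra, with its canonical involution, the system consists
of one form \cite{jacobson}, and the common zeros of two hermitian forms
are covered by the classical theorem. In general they are not: two
skew-hermitian forms over a quaternion algebra already amount to six
quadratic forms. The Cassels--Pfister Theorem, a close relative of the
Amer--Brumer Theorem, was extended to algebras with involution by Tignol
\cite{tignol}. We have found no such extension of the Amer--Brumer
Theorem in the literature. Our aim is to decide whether it holds.

It does, for subspaces of every dimension and with no hypothesis on the
division ring, on the characteristic or on the regularity of the forms
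(Theorem \ref{th:main}). It is not even necessary that the two forms
belong to the same involution, provided that the indeterminate $t$ is
not required to commute with the scalars. Conversely, every form over
the resulting skew field of rational functions is a pencil, up to
hyperbolic planes (Theorem \ref{th:linear}). So the isotropy theory of
one form over this skew field and that of two forms over the ring of
constants are equivalent.

As a consequence, Springer's Theorem holds for pairs of skew-hermitian
forms over a quaternion algebra, and it holds for pairs of forms over
any central division algebra with involution if the extension is Galois,
of odd degree prime to the index (Corollary \ref{co:odd}). For one form
these results are due to Parimala, Sridharan and Suresh \cite{pss} and
to Nokhodkar \cite{nok26}. Whether Springer's Theorem holds for one form,
for all involutions of the first kind and all extensions of odd degree,
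is a well-known open problem (see \cite{bqm,nok26}). We do not solve it.
What is shown here is that the problem for two forms reduces to the
problem for one (Theorem \ref{th:descent}). We also obtain a sharp
quaternionic analogue of Demyanov's Theorem \cite{demyanov} on pairs of
$p$-adic quadratic forms (Theorem \ref{th:padic}).

The proof of the main theorem follows Amer and Brumer in lowering the
degree of a polynomial solution by means of an isometry built from its
leading coefficients. Over a noncommutative ring the usual reflection
does not lower the degree. The right isometry is obtained from a
sesquilinear form which the solution itself defines on its leading
coefficients (Proposition \ref{pr:leading}), through a construction of
Wall \cite{wall}.

\smallskip

Section 2 fixes the notation and introduces the skew field over which
a pencil is defined. The hermitian Amer--Brumer Theorem is proved in
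Section 3, and its converse in Section 4. Extensions of odd degree and
$p$-adic fields are treated in the last section.

\section{Basic Concepts}

\subsection{Definitions and Notations}

Let $D$ be a division ring, of any characteristic and not necessarily
finite dimensional over its center. Vector spaces are finite dimensional
right vector spaces. Given an involution $\sigma$ of $D$ and a sign
$\eps=\pm1$, put
\[
\Lambda=\{a-\eps\sigma(a): a\in D\}.
\]
This is an additive subgroup of $D$, and $\sigma(a)\Lambda
a\subseteq\Lambda$ for any $a\in D$.

We use the generalized quadratic forms of Tits \cite{tits}. A
\emph{form of type} $(\sigma,\eps)$ on $V$ is given by a sesquilinear
map $f:V\times V\to D$, that is, a biadditive map with
$f(xa,yb)=\sigma(a)f(x,y)b$. Its \emph{polar form} $h$ and its
\emph{quadratic map} $q:V\to D/\Lambda$ are
\[
h(x,y)=f(x,y)+\eps\sigma\bigl(f(y,x)\bigr),\qquad q(x)=f(x,x)+\Lambda .
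\]
They satisfy
\begin{equation}\label{eq:polar}
h(y,x)=\eps\sigma\bigl(h(x,y)\bigr),\qquad
q(x+y)=q(x)+q(y)+\bigl(h(x,y)+\Lambda\bigr).
\end{equation}
Two sesquilinear maps \emph{define the same form} if they have the same
$h$ and the same $q$, and an \emph{isometry} is a linear bijection which
preserves $h$ and $q$. By \eqref{eq:polar}, two quadratic maps with the
same polar form coincide as soon as they agree on a basis.

A subspace is \emph{totally isotropic} if $h$ and $q$ vanish on it. It
is enough to check this on a basis. Since $q(x)=0$ implies $h(x,x)=0$,
there is a nonzero totally isotropic subspace if and only if $q(x)=0$
for some $x\ne0$. The form is then called \emph{isotropic}, and
otherwise \emph{anisotropic}. We denote by $i(f)$ the largest dimension
of a totally isotropic subspace. If $f_0$ and $f_1$ are forms on the
same space, possibly of different types, $i(f_0,f_1)$ denotes the
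largest dimension of a subspace which is totally isotropic for both.

\begin{examples}
\leavevmode
\begin{enumerate}
\item[(a)] In characteristic different from $2$, we have
$q(x)=\frac12h(x,x)+\Lambda$, and every $\eps$-hermitian form $h$ is
the polar form of $\frac12h$. So the forms of type $(\sigma,\eps)$ are
just the $\eps$-hermitian forms, singular or not, and a subspace is
totally isotropic if and only if $h$ vanishes on it.
\item[(b)] If $D$ is a field, $\sigma$ is the identity and $\eps=1$,
then $\Lambda=0$ and we get the ordinary quadratic forms, in any
characteristic.
\item[(c)] The \emph{hyperbolic plane} $\bH$ has a basis $e,e'$ with
$f(e,e')=1$ and $f(e,e)=f(e',e)=f(e',e')=0$.
\end{enumerate}
\end{examples}

\noindent We need the Witt decomposition for possibly singular forms,
so we include the short proof.

\begin{lemma}\label{le:witt}
For any form $f$ we have $i(f\perp\bH)=i(f)+1$. Every form $f$ is
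isometric to the orthogonal sum of a zero form of some dimension $z$, of
some number $m$ of hyperbolic planes and of an anisotropic form. For any
such decomposition, $i(f)=z+m$.
\end{lemma}

\begin{proof}
Let $V$ be the space of $f$. Clearly $i(f\perp\bH)\ge i(f)+1$. Let $U$
be totally isotropic for $f\perp\bH$, and let $U'$ be its intersection
with $e^\perp=V\oplus eD$. The projection of $U'$ to $V$ is totally
isotropic, and the kernel of this projection is $U\cap eD$. If $U'\ne
U$, then $U'$ has codimension $1$ in $U$ and $e\notin U$. Hence the
projection has dimension at least $\dim U-1$ in all cases. This proves
the first assertion, and the last one follows from it.

Now let $x\ne0$ with $q(x)=0$. If $h(x,V)=0$, then $xD$ splits off as a
zero form. Otherwise take $y$ with $h(x,y)=1$. By \eqref{eq:polar}, the
vector $y'=y-\eps xf(y,y)$ satisfies $q(y')=0$, and $h(x,y')=1$. So $x$
and $y'$ span a hyperbolic plane, which splits off because its polar
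form is nonsingular. Induction on the dimension finishes the proof.
\end{proof}

\subsection{The isometries of Wall}

A sesquilinear map is called \emph{nonsingular} if its Gram matrix is
invertible. The next construction is the one used by Wall \cite{wall} to
parametrize unitary groups.

\begin{lemma}\label{le:wall}
Let $f$ be a form on $V$, let $Z$ be a subspace, and let $B$ be a
nonsingular sesquilinear map on $Z$ which defines the same form as the
restriction of $f$. Let $\rho:V\to Z$ be the linear map determined by
\[
B(z,\rho x)=h(z,x)\qquad (z\in Z,\ x\in V).
\]
Then $\tau=1-\rho$ is an isometry of $f$.
\end{lemma}

\begin{proof}
For $x,x'\in V$ we have $h(\rho x,x')=B(\rho x,\rho x')$ and
$h(x,\rho x')=\eps\sigma\bigl(B(\rho x',\rho x)\bigr)$. The sum of these
two elements is $h(\rho x,\rho x')$, so $h(\tau x,\tau x')=h(x,x')$.
Moreover, $q(\rho x)=B(\rho x,\rho x)+\Lambda=h(\rho x,x)+\Lambda$, and
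\eqref{eq:polar} gives $q(\tau x)=q(x)$.

If $\tau x=0$, then $x=\rho x\in Z$, and for any $z\in Z$
\[
B(z,x)=h(z,x)=B(z,x)+\eps\sigma\bigl(B(x,z)\bigr).
\]
Thus $B(x,Z)=0$ and $x=0$. Therefore $\tau$ is bijective.
\end{proof}

\begin{lemma}\label{le:piece}
A nonzero sesquilinear map $B$ is nonsingular on some subspace of
dimension $1$ or $2$.
\end{lemma}

\begin{proof}
If $B(y,y)\ne0$ for some $y$, take $yD$. Otherwise $B(y',y)=-B(y,y')$
for all $y,y'$. Any two vectors with $B(y,y')=b\ne0$ are then linearly
independent, with Gram matrix
$\left(\begin{smallmatrix}0&b\\-b&0\end{smallmatrix}\right)$.
\end{proof}

\subsection{Pencils}\label{ss:pencils}

From now on two types $(\sigma_0,\eps_0)$ and $(\sigma_1,\eps_1)$ over
$D$ are fixed, with corresponding subgroups $\Lambda_0$ and $\Lambda_1$.
Put
\[
\psi=\sigma_1\sigma_0,\qquad \eps=\eps_0,\qquad \eta=\eps_0\eps_1 .
\]
The map $\psi$ is an automorphism of $D$. Let $R$ be the skew polynomial
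ring over $D$ in an indeterminate $t$ with
\[
at=t\psi(a)\qquad (a\in D).
\]
It is left and right euclidean, so it has a skew field of fractions $K$
(see \cite[Chap.~2]{cohn}). We regard $K$ as a subring of the division
ring $D((t^{-1}))$ of the skew Laurent series $\sum_{j\le n}t^ja_j$. The
\emph{degree} of a nonzero series is the largest $j$ with $a_j\ne0$, and
$\deg 0=-\infty$. Let $\calO=\{\alpha\in K:\deg\alpha\le0\}$. Taking the
constant term is a ring homomorphism $\calO\to D$.

Since $\psi\sigma_0\psi=\sigma_0$, the rules
\[
\sigma(a)=\sigma_0(a)\quad(a\in D),\qquad \sigma(t)=\eta t
\]
define an involution $\sigma$ of $R$. It extends termwise to
$D((t^{-1}))$, where it preserves each $t^jD$, and it leaves $K$
invariant. Note that
\begin{equation}\label{eq:sigmat}
\sigma_0(a)t=t\sigma_1(a),\qquad \sigma(ta)=\eta\,t\sigma_1(a)
\qquad(a\in D).
\end{equation}
All forms over $K$ will be of type $(\sigma,\eps)$, and we write
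$\Lambda_K=\{\alpha-\eps\sigma(\alpha):\alpha\in K\}$.

\begin{lemma}\label{le:coeff}
We have $\Lambda_0+t\Lambda_1\subseteq\Lambda_K$. If $\sum_j
t^j\lambda_j\in\Lambda_K$, then $\lambda_0\in\Lambda_0$ and
$\lambda_1\in\Lambda_1$.
\end{lemma}

\begin{proof}
The map $\alpha\mapsto\alpha-\eps\sigma(\alpha)$ acts termwise. It sends
$a\in D$ to $a-\eps_0\sigma_0(a)$ and, by \eqref{eq:sigmat}, it sends
$ta$ to $t\bigl(a-\eps_1\sigma_1(a)\bigr)$.
\end{proof}

Let $f_0$ and $f_1$ be forms of types $(\sigma_0,\eps_0)$ and
$(\sigma_1,\eps_1)$ on a vector space $V$ over $D$, with polar forms
$h_0$ and $h_1$. By \eqref{eq:sigmat}, the formula
\[
f(x\otimes\alpha,y\otimes\beta)
 =\sigma(\alpha)\bigl(f_0(x,y)+tf_1(x,y)\bigr)\beta
\]
defines a form on $V_K=V\otimes_DK$, whose polar form $h$ satisfies
$h(x,y)=h_0(x,y)+th_1(x,y)$ for $x,y\in V$. We denote it by $f_0+tf_1$
and call it the \emph{pencil} of $f_0$ and $f_1$.

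\begin{examples}\label{ex:pencils}
\leavevmode
\begin{enumerate}
\item[(a)] If $\sigma_0=\sigma_1$, then $t$ is central. If moreover $D$
is finite dimensional over its center $Z$, then $K=D\otimes_ZZ(t)$.
\item[(b)] Let $D$ be a quadratic Galois extension of a field $F$, let
$\sigma_0$ be the identity, let $\sigma_1$ be the conjugation, and let
$\eps_0=\eps_1=1$. Then $K$ is a quaternion algebra over $F(t^2)$, and
$\sigma$ is of the first kind.
\item[(c)] More generally, if $D$ is a field and $\psi$ has finite order
$n$, then $K$ is a cyclic algebra of degree $n$ over $D^\psi(t^n)$.
\end{enumerate}
\end{examples}

\section{The hermitian Amer--Brumer Theorem}

\noindent Throughout this section $f=f_0+tf_1$ is a pencil on $V_K$,
with polar form $h$.

A vector $x\in V_K$ has a unique expansion $x=\sum_{j\le n}v_jt^j$ with
$v_j\in V$. If $x\ne0$, its \emph{degree} is the largest $d$ with
$v_d\ne0$, and $v_d$ is its \emph{leading vector}. We call $x$
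\emph{polynomial} if $v_j=0$ for all $j<0$. Let $V_\calO$ be the set of
vectors of degree at most $0$, and write $\bar x=v_0$ for $x\in
V_\calO$. For any $x,x'\in V_K$,
\begin{equation}\label{eq:degree}
\deg f(x,x')\le \deg x+\deg x'+1,\qquad
\deg h(x,x')\le \deg x+\deg x'+1 .
\end{equation}

\subsection{The form on the leading vectors}

Let $W$ be a totally isotropic subspace of $V_K$, and put
\[
Y=\{\bar x: x\in W\cap V_\calO\}.
\]
This is a subspace of $V$, consisting of $0$ and of the leading vectors
of the elements of $W$. Vectors of $V_\calO$ whose constant terms are
linearly independent over $D$ are linearly independent over $K$: a
relation can be multiplied on the right by a power of $t$ so that its
coefficients lie in $\calO$ and one of them has nonzero constant term.
Hence $\dim_DY\le\dim_KW$.

\begin{proposition}\label{pr:leading}
\leavevmode
\begin{romanenumerate}
\item The subspace $Y$ is totally isotropic for $f_1$.
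\item For $y\in Y$ and $x'\in W\cap V_\calO$, the element $h(y,x')$ lies
in $\calO$, and its constant term depends only on $y$ and on
$y'=\overline{x'}$. Call it $B(y,y')$.
\item The map $B$ is sesquilinear for $\sigma_0$, and it defines the
same form of type $(\sigma_0,\eps_0)$ as the restriction of $f_0$ to
$Y$.
\end{romanenumerate}
\end{proposition}

\begin{proof}
Take $x,x'\in W\cap V_\calO$, and write $x=y+z$ and $x'=y'+z'$, with
$y,y'\in Y$ and $\deg z,\deg z'\le-1$. We have
\begin{equation}\label{eq:hexp}
0=h(x,x')=h_0(y,y')+th_1(y,y')+h(y,z')+h(z,y')+h(z,z'),
\end{equation}
and, by \eqref{eq:polar} and because $f(x,x)\in\Lambda_K$,
\begin{equation}\label{eq:qexp}
f_0(y,y)+tf_1(y,y)+h(y,z)+f(z,z)\in\Lambda_K .
\end{equation}
By \eqref{eq:degree}, the terms $h(y,z')$, $h(z,y')$ and $h(y,z)$ have
degree at most $0$, while $h(z,z')$ and $f(z,z)$ have negative degree.

The coefficient of $t$ in \eqref{eq:hexp} gives $h_1(y,y')=0$. The
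coefficient of $t$ in \eqref{eq:qexp} gives $f_1(y,y)\in\Lambda_1$, by
Lemma \ref{le:coeff}. This proves (i).

It follows that $h(y,x')=h_0(y,y')+h(y,z')\in\calO$. If $y'=0$, then
$x't\in W\cap V_\calO$, so $h(y,x')=h(y,x't)t^{-1}$ has constant term
$0$. By additivity, (ii) follows, and $B$ is clearly sesquilinear.

The constant term of $h(y,z')$ is $B(y,y')-h_0(y,y')$. By
\eqref{eq:polar}, the constant term of $h(z,y')$ is
$\eps_0\sigma_0\bigl(B(y',y)\bigr)-h_0(y,y')$. So the constant term of
\eqref{eq:hexp} reads
\[
h_0(y,y')=B(y,y')+\eps_0\sigma_0\bigl(B(y',y)\bigr).
\]
Finally, the constant term of \eqref{eq:qexp} and Lemma \ref{le:coeff}
give
\[
f_0(y,y)+B(y,y)-h_0(y,y)\in\Lambda_0 .
\]
Since $f_0(y,y)-h_0(y,y)=-\eps_0\sigma_0\bigl(f_0(y,y)\bigr)$ is
congruent to $-f_0(y,y)$ modulo $\Lambda_0$, we get $B(y,y)\equiv
f_0(y,y)$ modulo $\Lambda_0$. This proves (iii).
\end{proof}

\noindent If $B=0$, then $Y$ is totally isotropic for both forms. If
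$B\ne0$, the next lemma allows us to lower degrees.

\begin{lemma}\label{le:lower}
Assume that $B\ne0$. Then there are a nonzero subspace $Z$ of $Y$ and an
isometry $\tau$ of $f$ such that:
\begin{romanenumerate}
\item $\tau$ sends polynomial vectors to polynomial vectors,
\item $\deg\tau x\le\deg x$ for any $x\in W$,
\item $\deg\tau x<\deg x$ for any nonzero $x\in W$ whose leading vector
lies in $Z$.
\end{romanenumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{le:piece}, $B$ is nonsingular on some nonzero subspace $Z$
of $Y$. Extend $B$ to a nonsingular sesquilinear map on $Z_K$. By
Proposition \ref{pr:leading}, $h_1$ vanishes on $Z$, so the polar form
of this extension is the restriction of $h$. For $z\in Z$, the same
proposition and Lemma \ref{le:coeff} give
\[
f(z,z)=f_0(z,z)+tf_1(z,z)\equiv B(z,z)\pmod{\Lambda_K}.
\]
Hence $B$ and $f$ define the same form on $Z_K$, and Lemma \ref{le:wall}
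provides an isometry $\tau=1-\rho$ of $f$.

Let $z_1,\dots,z_s$ be a basis of $Z$, and let $(c_{jk})$ be the inverse
of the matrix $\bigl(B(z_j,z_k)\bigr)$. Its entries lie in $D$, and
\[
\rho x=\sum_{j,k}z_jc_{jk}h(z_k,x).
\]
If $x$ is polynomial, then $h(z_k,x)\in R$. This proves (i).

Since $\tau$ is $K$-linear, we may replace $x$ by $xt^{-\deg x}$ and
assume in (ii) and (iii) that $\deg x=0$. By Proposition
\ref{pr:leading}(ii), $\rho x$ lies in $V_\calO$, which gives (ii), and
its constant term is $\sum_{j,k}z_jc_{jk}B(z_k,\bar x)$. If $\bar x\in
Z$, this sum is $\bar x$, and (iii) follows.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
\textbf{\emph{(Hermitian Amer--Brumer Theorem)}}\quad
Let $D$ be a division ring, and let $f_0$ and $f_1$ be forms of
arbitrary types $(\sigma_0,\eps_0)$ and $(\sigma_1,\eps_1)$ on a vector
space $V$ over $D$. Then
\[
i(f_0,f_1)=i(f_0+tf_1).
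\]
\end{theorem}

\begin{proof}
If $U\subseteq V$ is totally isotropic for $f_0$ and $f_1$, then $U_K$
is totally isotropic for $f=f_0+tf_1$, by Lemma \ref{le:coeff}. So
$i(f_0,f_1)\le i(f)$.

Let $r=i(f)$, and assume that $r>0$. Every subspace of $V_K$ has a basis
of polynomial vectors, because finitely many elements of $K$ have a
common right denominator in $R$. Among all the polynomial bases
$x_1,\dots,x_r$ of all the totally isotropic subspaces of dimension $r$,
choose one for which the sum of the degrees $d_k=\deg x_k$ is minimal.
Let $W$ be its span, let $Y$ and $B$ be as in Proposition
\ref{pr:leading}, and let $y_k\in Y$ be the leading vector of $x_k$.

We use the following exchange. Given $a_1,\dots,a_r\in D$, not all zero,
choose an index $j$ such that $a_j\ne0$ and $d_j$ is maximal with this
property. Put
\begin{equation}\label{eq:exchange}
x=\sum_{a_k\ne0}x_kt^{-d_k}a_kt^{d_j}
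 =\sum_{a_k\ne0}x_kt^{d_j-d_k}\psi^{d_j}(a_k).
\end{equation}
This vector is polynomial, and replacing $x_j$ by $x$ gives another
basis of $W$. Moreover, $xt^{-d_j}$ lies in $V_\calO$ and has constant
term $\sum_ky_ka_k$.

If $\sum_ky_ka_k=0$, then $\deg x<d_j$, against minimality. Hence the
$y_k$ are linearly independent. As $\dim_DY\le r$, they form a basis of
$Y$.

Suppose that $B\ne0$, and take $Z$ and $\tau$ as in Lemma
\ref{le:lower}. Write a nonzero vector of $Z$ as $\sum_ky_ka_k$. The
vector $x$ in \eqref{eq:exchange} then has degree $d_j$, and its leading
vector lies in $Z$. After replacing $x_j$ by $x$, Lemma \ref{le:lower}
shows that $\tau x_1,\dots,\tau x_r$ is a polynomial basis of the
totally isotropic subspace $\tau W$, with a smaller sum of degrees. This
is a contradiction.

Therefore $B=0$. By Proposition \ref{pr:leading}, the subspace $Y$, of
dimension $r$, is totally isotropic for $f_0$ and for $f_1$.
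\end{proof}

\noindent Pairs of forms of different types arise naturally from a
single form over a graded division ring.

\begin{example}
Let $\Delta=\Delta_0\oplus\Delta_1$ be a division ring graded modulo
$2$, with $\Delta_1\ne0$, and let $*$ be an involution which preserves
$\Delta_0$ and $\Delta_1$. There is a nonzero $u\in\Delta_1$ with
$u^*=\eta u$ and $\eta=\pm1$: for $0\ne w\in\Delta_1$, take $w+w^*$ if
this is nonzero, and $w$ otherwise. On $D=\Delta_0$ consider the
involutions $\sigma_0(a)=a^*$ and $\sigma_1(a)=u^{-1}a^*u$. A form $g$
of type $(*,\eps)$ on a vector space $V$ over $\Delta$ decomposes as
\[
g=f_0+uf_1,
\]
where $f_0$ and $f_1$ are forms over $D$ of types $(\sigma_0,\eps)$ and
$(\sigma_1,\eps\eta)$. The subgroup $\Lambda$ of $\Delta$ is
$\Lambda_0+u\Lambda_1$. So a $D$-subspace $U$ of $V$ is totally
isotropic for $f_0$ and $f_1$ if and only if $U\Delta$ is totally
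isotropic for $g$. Hence $i(f_0,f_1)=2i(g)$, and Theorem \ref{th:main}
gives
\[
i(f_0+tf_1)=2\,i(g).
\]
In particular, $g$ is isotropic if and only if the form obtained by
putting an indeterminate in place of $u$ is isotropic.
\end{example}

\section{Every form is a pencil}

\noindent Theorem \ref{th:main} seems to concern very special forms over
$K$. We show now that it applies to all of them. The argument is
Higman's linearization trick \cite{higman}.

\begin{theorem}\label{th:linear}
Let $g$ be a form of type $(\sigma,\eps)$ over $K$. Then there are an
integer $m\ge0$ and forms $f_0$, $f_1$ over $D$ such that the orthogonal
sum of $g$ and $m$ hyperbolic planes is isometric to $f_0+tf_1$. In
particular,
\[
i(g)=i(f_0,f_1)-m .
\]
\end{theorem}

\begin{proof}
Take a basis of the space of $g$, and multiply all its vectors on the
right by a common right denominator of the entries of the Gram matrix.
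We get a basis $x_1,\dots,x_n$ such that all the $g(x_k,x_l)$ lie in
$R$. Let $d$ be the largest of their degrees. If $d\le1$, write
$g(x_k,x_l)=a_{kl}+tb_{kl}$ with $a_{kl},b_{kl}\in D$. Then $g$ is the
pencil of the forms with Gram matrices $(a_{kl})$ and $(b_{kl})$.

Assume that $d\ge2$ and that $g(x_i,x_j)$ has the term $t^da$, with
$a\ne0$. Put $\alpha=\eta t$ and $\beta=t^{d-1}a$, so that
$\sigma(\alpha)\beta=t^da$. In $g'=g\perp\bH$ consider the basis formed
by $e$, $e'$ and the vectors
\[
x_k'=x_k+\delta_{ki}\,e\alpha-\delta_{kj}\,e'\beta\qquad(1\le k\le n).
\]
Then
\[
g'(x_k',x_l')=g(x_k,x_l)-\delta_{ki}\delta_{lj}\,t^da ,
\]
and the only other nonzero entries of the Gram matrix are
\[
g'(x_i',e')=t,\qquad g'(e,x_j')=-\beta,\qquad g'(e,e')=1 .
\]
These lie in $R$ and have degree less than $d$. So the number of entries
of degree $d$ has gone down by one. After finitely many steps all the
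entries have degree at most $1$. The last assertion follows from Lemma
\ref{le:witt} and Theorem \ref{th:main}.
\end{proof}

\begin{corollary}\label{co:u}
For any integer $u\ge0$ the following assertions are equivalent:
\begin{romanenumerate}
\item every form over $K$ of dimension greater than $u$ is isotropic,
\item $i(f_0,f_1)\ge\frac12(n-u)$ for every $n$ and every pair of forms
$f_0$, $f_1$ of the given types on $D^n$.
\end{romanenumerate}
\end{corollary}

\begin{proof}
Assume (i), and decompose $f_0+tf_1$ as in Lemma \ref{le:witt}. Then
$n\le z+2m+u$, so $i(f_0+tf_1)=z+m\ge\frac12(n-u)$, and Theorem
\ref{th:main} gives (ii). Conversely, assume (ii) and let $g$ have
dimension $n>u$. With the notation of Theorem \ref{th:linear},
$i(g)+m\ge\frac12(n+2m-u)>m$. So $g$ is isotropic.
\end{proof}

\section{Applications}

\subsection{Extensions of odd degree}

Let $F$ be a subfield of the center of $D$ which is fixed elementwise by
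$\sigma_0$ and $\sigma_1$. Let $L/F$ be a finite extension such that
$D_L=D\otimes_FL$ is a division ring. The ring $K_L=K\otimes_FL$ embeds
in $D_L((t^{-1}))$ and is finite dimensional over $K$, so it is a
division ring. It is therefore the skew field that Subsection
\ref{ss:pencils} attaches to $D_L$, and forming pencils commutes with
the extension of scalars.

\begin{theorem}\label{th:descent}
The following assertions are equivalent:
\begin{romanenumerate}
\item every anisotropic form over $K$ remains anisotropic over $K_L$,
\item $i(f_0\otimes L,f_1\otimes L)=i(f_0,f_1)$ for every pair of forms
$f_0$, $f_1$ of the given types over $D$.
\end{romanenumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{le:witt}, assertion (i) means that $i(g\otimes L)=i(g)$
for every form $g$ over $K$. If this holds, we get (ii) by applying
Theorem \ref{th:main} over $D$ and over $D_L$. If (ii) holds, take $m$,
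$f_0$ and $f_1$ for $g$ as in Theorem \ref{th:linear}. Then
\[
i(g\otimes L)=i(f_0\otimes L,f_1\otimes L)-m=i(f_0,f_1)-m=i(g).\qedhere
\]
\end{proof}

\noindent In the rest of the paper the characteristic is different from
$2$, and forms are identified with their polar forms. We use two known
results on a single form.

\begin{theorem}\label{th:known}
Let $A$ be a division algebra, finite dimensional over its center, with
an involution. Let $E$ be the subfield of the center fixed by the
involution, and let $E'/E$ be an extension of odd degree. An anisotropic
hermitian or skew-hermitian form over $A$ remains anisotropic over
$A\otimes_EE'$ in each of the following cases:
\begin{enumerate}
\item[(1)] \emph{(Parimala--Sridharan--Suresh \cite{pss})} $A$ is a
quaternion algebra and the involution is of the first kind.
\item[(2)] \emph{(Nokhodkar \cite{nok26})} $E'/E$ is Galois, of degree
prime to $\ind A$.
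\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:odd}
Let $L/F$ be an extension of odd degree. Then
\[
i(h_0\otimes L,h_1\otimes L)=i(h_0,h_1)
\]
in each of the following cases:
\begin{romanenumerate}
\item $D$ is a quaternion division algebra over $F$ with an involution
of the first kind, and $h_0$, $h_1$ are both hermitian or both
skew-hermitian.
\item $D$ is a quadratic field extension of $F$, $h_0$ is a symmetric
bilinear form over $D$, and $h_1$ is hermitian for the conjugation of
$D/F$.
\item $D$ is a division algebra with involution, finite dimensional over
its center, $F$ is the fixed subfield of the center, each of $h_0$,
$h_1$ is hermitian or skew-hermitian, and $L/F$ is Galois, of degree
prime to $\ind D$.
\end{romanenumerate}
\end{corollary}

\begin{proof}
In all three cases $[L:F]$ is prime to $2\ind D$, so $D_L$ is a division
algebra. Let $E$ be the subfield of the center of $K$ fixed by $\sigma$.
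By Examples \ref{ex:pencils}, it is a rational function field $F(s)$.
Indeed, we can take $s=t$ in (i) and $s=t^2$ in (ii). In (iii) we can
take $s=t$ if $\eta=1$; $s=t^2$ if $\eta=-1$ and the involution of $D$
is of the first kind; and otherwise $s=\theta t$, with $\theta$ a
nonzero skew element of the center of $D$.

Hence $K_L=K\otimes_EL(s)$, where $L(s)/E$ has degree $[L:F]$ and is
Galois if $L/F$ is. In (i) and (ii), $K$ is a quaternion algebra and
$\sigma$ is of the first kind. In (iii), $\ind K=\ind D$. So Theorem
\ref{th:known} gives assertion (i) of Theorem \ref{th:descent}.
\end{proof}

\begin{remark}\label{re:sesq}
Any sesquilinear map is, in a unique way, the sum of a hermitian and a
skew-hermitian form, and it vanishes on $U\times U$ if and only if both
summands do. So Corollary \ref{co:odd}(iii) also applies to the
subspaces on which an arbitrary sesquilinear map vanishes.
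\end{remark}

\subsection{Quaternion algebras over $p$-adic fields}

Let $k$ be a finite extension of $\bQ_p$, for any prime $p$. Let $Q$ be
the quaternion division algebra over $k$, with its canonical involution.
Heath-Brown \cite{hb} proved that $m$ quadratic forms in more than $4m$
variables over a $p$-adic field have a nontrivial common zero, provided
that the residue field has at least $(2m)^m$ elements. The following
consequence is due to Leep \cite{leepu}. We repeat the argument, because
we need the extension to be Galois.

\begin{lemma}\label{le:leep}
Any $m$ quadratic forms in $N>8m$ variables over $k(s)$ have a
nontrivial common zero over $k'(s)$, for some unramified extension
$k'/k$ of odd degree.
\end{lemma}

\begin{proof}
We may assume that the coefficients are polynomials in $s$ of degree at
most $c$. Substitute polynomials of degree at most $d$, with unknown
coefficients, for the variables. This gives $m(2d+c+1)$ quadratic forms
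over $k$ in $N(d+1)$ unknowns. For $d$ large enough,
$N(d+1)>4m(2d+c+1)$. Now apply Heath-Brown's Theorem over an unramified
extension of sufficiently large odd degree.
\end{proof}

\begin{theorem}\label{th:padic}
Let $r\ge1$.
\begin{romanenumerate}
\item If $n\ge2r+5$, any two skew-hermitian forms on $Q^n$ vanish on a
common subspace of dimension $r$.
\item If $n\ge2r+3$, any sesquilinear map on $Q^n$ vanishes on a
subspace of dimension $r$.
\end{romanenumerate}
Both bounds are sharp for every $r$.
\end{theorem}

\begin{proof}
In both cases $K=Q\otimes_kk(t)$. For (i) we take $\eps_0=\eps_1=-1$.
Then $K$ has dimension $4$ over $k(t)$, and its skew elements form a
subspace of dimension $3$. If $g$ is a skew-hermitian form of dimension
$l$ over $K$, the equation $g(x,x)=0$ is thus a system of $3$ quadratic
equations in $4l$ variables over $k(t)$. For $l>6$, Lemma \ref{le:leep}
and Theorem \ref{th:known} show that $g$ is isotropic. By Corollary
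\ref{co:u}, $i(h_0,h_1)\ge\frac12(n-6)>r-1$.

For (ii) we use Remark \ref{re:sesq}, with $\eps_0=1$ and $\eps_1=-1$.
Now $\sigma(t)=-t$, the algebra $K$ has dimension $8$ over $k(t^2)$, and
its symmetric elements form a subspace of dimension $4$. A hermitian
form of dimension $l$ gives $4$ quadratic equations in $8l$ variables
over $k(t^2)$. Unramified extensions are Galois, so Lemma \ref{le:leep}
and Theorem \ref{th:known}(2) show that the form is isotropic for $l>4$.
By Corollary \ref{co:u}, $i(h_0,h_1)\ge\frac12(n-4)>r-1$.

There is an anisotropic skew-hermitian form $A_1$ of dimension $3$ over
$Q$ (see \cite{tsukamoto}). Let $A_0=A_1$ in case (i), and let $A_0$ be
the hermitian form $\langle1\rangle$ in case (ii). The form $A_0\perp
tA_1$ over $K$ is anisotropic, since its two summands take values of
even and of odd degree, respectively, on nonzero vectors. Put
\[
h_0=A_0\perp0\perp\bH^{r-1},\qquad h_1=0\perp A_1\perp0 .
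\]
The pencil is $A_0\perp tA_1\perp\bH^{r-1}$, so $i(h_0,h_1)=r-1$. The
dimension is $2r+4$ in case (i) and $2r+2$ in case (ii).
\end{proof}

\begin{remark}
The bounds for a single form over $K$ that appear in this proof are
bounds on hermitian $u$-invariants. For function fields of $p$-adic
curves with $p$ odd, these invariants were computed by Wu \cite{wu}. The
new step is the passage to pairs of forms over $Q$.
\end{remark}

\begin{example}
The number two cannot be increased in Theorem \ref{th:main} by adding
further central indeterminates, nor can it be increased in Corollary
\ref{co:odd}(iii). This is classical (compare \cite{cassels,coray}). Let
$L/F$ be a cyclic cubic field extension. For $x\in L$, let $x^\#$ be the
product of the other two conjugates of $x$. The three coordinates
$q_0,q_1,q_2$ of the quadratic map $x\mapsto x^\#$ have no nontrivial
common zero over $F$. Over $L$ they vanish at the primitive idempotents
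of $L\otimes_FL\simeq L\times L\times L$. Hence $q_0+t_1q_1+t_2q_2$ is
isotropic over $L(t_1,t_2)$ and, by Springer's Theorem, also over
$F(t_1,t_2)$.
\end{example}

\end{document}
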